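# A short proof of the scale-matrix theorem for spectrally negative Markov additive processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanovs and Palmowski proved that a spectrally negative Markov additive process has a continuous, invertible scale matrix $W$. It solves the two-sided exit problem, has Laplace transform $F(\alpha)^{-1}$, and equals $e^{-\Lambda x}\mathbf L(x)$, where $\mathbf L(x)$ is a matrix of expected local times. We give a short proof of the whole theorem. Dynkin's formula and the continuity theorem for Laplace transforms produce $W$. The exit identity then follows from two inequalities, which say that an occupation measure is nonnegative and vanishes where the process cannot go. Killed, drifting and oscillating processes are treated together, and local times enter only in the assertion that mentions them.

## 1. The theorem

Let $(X,J)$ be a Markov additive process (MAP) with $X_0=0$. The Markov chain $J$ has states $1,\dots,N$ and rate matrix $Q$, and it may be killed. While $J=i$, the level $X$ moves as a Lévy process $X^{(i)}$ with no positive jumps and Laplace exponent $\psi_i$. A transition of $J$ from $i$ to $j$ adds an independent jump $U_{ij}\le0$, and we put $U_{ii}=0$. As in [7], no $X^{(i)}$ has non-increasing paths. We do not need $J$ to be irreducible.

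For a random time $S$, let $\mathbb E[Y;A,J_S]$ be the matrix with entries $\mathbb E_i[Y\mathbf 1_A\mathbf 1_{\{J_S=j\}}]$, where $i$ is the initial state. Define $\mathbb P[A,J_S]$ in the same way. The event $\{J_S=j\}$ includes that $S$ is finite and precedes the killing time. Inequalities between matrices are entrywise.

For $\operatorname{Re}z\ge0$, the matrix exponent $F$ is given by
$$
\mathbb E[e^{zX_t};J_t]=e^{tF(z)},\qquad F(z)_{ij}=\delta_{ij}\psi_i(z)+Q_{ij}\,\mathbb E e^{zU_{ij}} .
$$
For $x\ge0$ put $\tau_x^\pm=\inf\{t\ge0:\pm X_t>x\}$. The first-passage matrix $\Lambda$ is defined by
$$
\mathbb P[J_{\tau_x^+}]=e^{\Lambda x}.
$$
Let $\ell_j(y,t)$ be the occupation density (local time) of $(X,J)$ at $(y,j)$ up to time $t$. Its definition is recalled in Step 5. Put
$$
\mathbf L(x)_{ij}=\mathbb E_i\,\ell_j(0,\tau_x^+)\quad(x>0),\qquad \mathbf L(0)=\mathbf L(0+).
$$
We do not assume that these expectations are finite. Finally, let
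$$
\eta=\max\{\operatorname{Re}z:\det F(z)=0\}.
$$

**Theorem** (Ivanovs and Palmowski [7, Theorem 1]). *There is a unique continuous function $W:[0,\infty)\to\mathbb R^{N\times N}$ such that $W(x)$ is invertible for every $x>0$,*
$$
\mathbb P[\tau_a^+<\tau_b^-,J_{\tau_a^+}]=W(b)W(a+b)^{-1}\qquad(a,b\ge0,\ a+b>0),\tag{A}
$$
*and*
$$
\int_0^\infty e^{-\alpha x}W(x)\,dx=F(\alpha)^{-1}\qquad(\alpha>\eta).\tag{B}
$$
*Moreover,*
$$
W(x)=e^{-\Lambda x}\mathbf L(x)\qquad(x\ge0).\tag{C}
$$

## 2. Previous work and what is new

For $N=1$, statements (A) and (B) are classical. There are proofs by Wiener–Hopf factorization and excursion theory [2, Chapter VII], [9], by martingales [10], and by potential theory [15]. Noba [12] extends the excursion approach to real-valued Markov processes without positive jumps.

For MAPs, Kyprianou and Palmowski [11] proved that a scale matrix exists, and Ivanovs and Palmowski [7] proved the theorem above. The proof in [7] is the simplest proof of the full statement that I know of. The discrete analogue in [14] follows the same method. Noba's recent extension to Feller modulators [13] assumes finite jump activity and bounded variation, and it uses local times and exit systems.

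**What is new here is the proof.** In [7], $W$ is built from local times and the hitting probabilities of points, and its transform is computed afterwards. Here $W$ is built directly with the right transform, and (A) follows from a sign argument. The table shows the effect, using the numbering of the arXiv version of [7].

| Needed in [7] | In this proof |
|---|---|
| The transform for killed processes and small $\alpha$, then analytic continuation (Theorem 9, Lemma 12) | One limit, valid for all $\alpha>\eta$ (Step 2) |
| Removal of killing, using a uniform matrix bound (Lemma 14) and a second continuation | Not needed |
| A negative level cannot be hit before it is passed (Proposition 7, Lemma 11), via a theorem on local extrema | Replaced by two inequalities (Step 3) |
| Finiteness and growth of $\mathbf L(x)$, with separate killed, drifting and oscillating cases (Lemma 10) | No prior estimate is needed |
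| The spectral theorem for $\Lambda$, quoted from [3] | The required part is proved directly (Lemma 2) |
| Local times throughout | Used only for (C) |

Several ingredients have a history.

- The martingale in Step 1 is Dynkin's. For MAPs, see Asmussen and Kella [1].
- Treating $W$ as a fundamental solution belongs to the potential method of Korolyuk's school; see for example [8], and also [15].
- The matrix $(\alpha I+\Lambda)F(\alpha)^{-1}$ in Step 2 is a known Wiener–Hopf factor, up to normalization. For $N=1$, formula (3) is the ladder-height representation of $W$; see [9]. We use neither interpretation.
- For first-passage and exit times, formula (4) appears in Ivanovs [6], where it is deduced from the theorem. We argue in the opposite direction.
- The common-kernel argument in Step 4 is adapted from [7].

## 3. Proof

### Standard facts

Besides the strong Markov property and optional stopping, we use two facts about measures on $[0,\infty)$ from Feller [4, Section XIII.1, Theorems 1a and 2a]. We apply them entrywise.

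* **Uniqueness.** A measure is determined by its Laplace transform on any half-line $(\eta,\infty)$ on which the transform is finite. By taking positive and negative parts, the same holds for signed measures with absolutely convergent transforms.
* **Continuity.** If the Laplace transforms of a sequence of nonnegative measures converge to a finite limit at every $\alpha>\eta$, then the limit is the Laplace transform of a nonnegative measure.

We also recall why $\Lambda$ exists. Since $\mathbb P(X^{(i)}_1>0)>0$, we have $\psi_i(\alpha)\to\infty$ as $\alpha\to\infty$. Choose $\alpha$ with $\psi_i(\alpha)>0$, and stop the martingale $\exp(\alpha X^{(i)}_t-\psi_i(\alpha)t)$ at the first passage time $T$ above $0$. The stopped martingale is bounded, so $\mathbb E e^{-\psi_i(\alpha)T}=1$ and $T=0$ a.s.

Thus $\tau_x^+\downarrow\tau_0^+=0$ a.s. as $x\downarrow0$. As there are no positive jumps, $X=x$ at the passage above $x$. Hence the matrices $\mathbb P[J_{\tau_x^+}]$ form a semigroup that tends to $I$ as $x\downarrow0$, and so they have the form $e^{\Lambda x}$.

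### Step 1. Dynkin's formula

Let $S$ be a stopping time with $S\le\tau_a^+$ for some $a>0$. Its stopping distribution and its occupation measure are
$$
H_S(dx)=\mathbb P[X_S\in dx,J_S],\qquad G_S(dy)=\int_0^\infty\mathbb P[X_t\in dy,\ t<S,\ J_t]\,dt .
$$
Both are nonnegative matrix measures carried by $(-\infty,a]$.

For $\operatorname{Re}z\ge0$, let $Y_t$ be the row vector with entries $e^{zX_t}\mathbf 1_{\{J_t=j\}}$, equal to zero after killing. The Markov property gives $\mathbb E_i[Y_{t+s}\mid\mathcal F_t]=Y_te^{sF(z)}$. Therefore $Y_t-\int_0^tY_s\,ds\,F(z)$ is a martingale. Put $R_z(t)=\mathbb E[e^{zX_t};t<S,J_t]$. Optional stopping at $t\wedge S$ gives
$$
\mathbb E[e^{zX_S};S\le t,J_S]+R_z(t)-I=\int_0^tR_z(s)\,ds\;F(z).\tag{1}
$$

**Lemma 1.** *If $\alpha\ge0$ and $F(\alpha)$ is invertible, then $R_\alpha(t_n)\to0$ along some sequence $t_n\to\infty$, and*
$$
\int e^{\alpha y}\,G_S(dy)=\Big(\int e^{\alpha x}H_S(dx)-I\Big)F(\alpha)^{-1}.\tag{2}
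$$

*Proof.* Take $z=\alpha$ in (1). The left side is bounded in $t$, because $X\le a$ up to time $S$. Multiplying by $F(\alpha)^{-1}$ shows that $\int_0^tR_\alpha(s)\,ds$ is bounded too. Since $R_\alpha\ge0$, the sum of its entries is integrable on $[0,\infty)$, so it tends to $0$ along some sequence $t_n\to\infty$. Let $t=t_n\to\infty$ in (1). ∎

**Lemma 2.** *The maximum defining $\eta$ exists, is nonnegative, and equals the largest real part of an eigenvalue of $-\Lambda$.*

*Proof.* The eigenvalues of $-\Lambda$ have nonnegative real parts, because $e^{\Lambda x}$ is bounded for $x\ge 0$. It suffices to show that they are zeros of $\det F$, and that they include all its zeros with positive real part. We use (1) with $S=\tau_a^+$.

Suppose that $\Lambda v=-zv$ with $v\ne0$. If the process starts at level $x\le a$ in state $j$, the mean of $Y_Sv\,\mathbf 1_{\{S<\infty\}}$ is
$$
e^{za}\big(e^{\Lambda(a-x)}v\big)_j=e^{zx}v_j .
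$$
The Markov property at time $t$ then gives $\mathbb E_i[Y_{t\wedge S}v]=v_i$. So the left side of (1) annihilates $v$. Divide by $t$ and let $t\downarrow0$. Since $R_z(0+)=I$ by bounded convergence, we obtain $F(z)v=0$.

Conversely, suppose that $F(z)v=0$ with $v\neq0$ and $\operatorname{Re}z>0$. As $\alpha\to\infty$, the diagonal entries of $F(\alpha)$ tend to infinity and the others stay bounded. Hence $F(\alpha)$ is invertible for some $\alpha\ge\operatorname{Re}z$. By Jensen's inequality and Lemma 1,
$$
|R_z(t_n)_{ij}|\le \big(R_\alpha(t_n)_{ij}\big)^{\operatorname{Re}z/\alpha}\to0 .
$$
Apply (1) to $v$ and let $t=t_n\to\infty$. This gives $e^{za}e^{\Lambda a}v=v$ for every $a>0$, so $\Lambda v=-zv$. ∎

### Step 2. Construction of $W$ and proof of (B)

Let $\alpha>\eta$. For $S=\tau_a^+$ we have $H_S=e^{\Lambda a}\delta_a$, so (2) gives
$$
\frac1a\int e^{-\alpha(a-y)}\,G_{\tau_a^+}(dy)=\frac{e^{\Lambda a}-e^{-\alpha a}I}{a}\,F(\alpha)^{-1}\ \longrightarrow\ (\alpha I+\Lambda)F(\alpha)^{-1}\qquad(a\downarrow0).
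$$
The left side is the Laplace transform of a nonnegative matrix measure in the variable $a-y\ge0$. By the continuity theorem, there is a nonnegative matrix measure $\mu$ on $[0,\infty)$ whose Laplace transform is $(\alpha I+\Lambda)F(\alpha)^{-1}$ for all $\alpha>\eta$. Define
$$
W(x)=\int_{[0,x]}e^{-\Lambda(x-y)}\,\mu(dy)\quad(x\ge0),\qquad W(x)=0\quad(x<0).\tag{3}
$$
Then $W$ is right-continuous and locally bounded on $\mathbb R$, and
$$
W(0)=\mu(\{0\})\ge0 .
$$
By Lemma 2, the integral $\int_0^\infty e^{-\alpha x}e^{-\Lambda x}dx=(\alpha I+\Lambda)^{-1}$ converges absolutely for $\alpha>\eta$. Fubini's theorem applied to the convolution (3) now gives (B), with absolute convergence.

### Step 3. The exit identity

**Lemma 3.** *For every $S$ as in Step 1, the measure $G_S$ has the density*
$$
g_S(y)=\int H_S(dx)\,W(x-y)-W(-y),\qquad y\in\mathbb R.\tag{4}
$$
*This function is left-continuous and everywhere nonnegative.*

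*Proof.* By (B), $\int_{\mathbb R} e^{\alpha y}W(x-y)\,dy=e^{\alpha x}F(\alpha)^{-1}$ for $\alpha>\eta$. So $\int e^{\alpha y}g_S(y)\,dy$ converges absolutely and equals the right side of (2). Both $G_S$ and $g_S$ vanish on $(a,\infty)$, so the uniqueness theorem gives $G_S(dy)=g_S(y)\,dy$.

The measure $H_S$ is finite, and $W$ is right-continuous and bounded on every half-line $(-\infty,r]$. Dominated convergence shows that $g_S$ is left-continuous. As a density of $G_S$, it is nonnegative almost everywhere, and hence everywhere. ∎

Write $P(a,b)=\mathbb P[\tau_a^+<\tau_b^-,J_{\tau_a^+}]$, and fix $a,b\ge0$ with $a+b>0$. For $c\ge b$ let $S=\tau_a^+\wedge\tau_c^-$. Then $H_S$ is the sum of $P(a,c)\delta_a$ and a measure on $(-\infty,-c]$. Since $W$ vanishes on $(-\infty,0)$, formula (4) at $y=-b$ reads
$$
g_S(-b)=P(a,c)\,W(a+b)-W(b)+H_S(\{-b\})\,W(0).\tag{5}
$$
We use (5) twice.

* **Take $c=b$.** The process spends no time below $-b$ before $S$. So $g_S=0$ almost everywhere on $(-\infty,-b)$, and $g_S(-b)=0$ by left-continuity. The last term of (5) is nonnegative.
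* **Take $c>b$.** Now $g_S(-b)\ge0$, and the last term of (5) is zero.

Together these give
$$
P(a,b)\,W(a+b)\ \le\ W(b)\ \le\ P(a,c)\,W(a+b)\qquad(c>b).
$$
The matrix $P(a,c)=\mathbb P[-\inf_{t\le\tau_a^+}X_t\le c,\ J_{\tau_a^+}]$ is right-continuous in $c$, since its entries are distribution functions. Letting $c\downarrow b$ yields
$$
W(b)=P(a,b)\,W(a+b).\tag{6}
$$

### Step 4. Continuity, invertibility and uniqueness

Fix $\delta>0$. For $b\ge\delta$ and $\varepsilon>0$ we have
$$
P(\varepsilon,\delta)\le P(\varepsilon,b)\le e^{\Lambda\varepsilon}.
$$
Both bounds tend to $I$ as $\varepsilon\downarrow0$, because $\tau_\varepsilon^+\downarrow0$ and $(X,J)$ is right-continuous. Hence
$$
P(\varepsilon,b)\to I\quad\text{as }\varepsilon\downarrow0,\text{ uniformly in }b\ge\delta.\tag{7}
$$

For $x>0$, (6) and (7) give $W(x-\varepsilon)=P(\varepsilon,x-\varepsilon)W(x)\to W(x)$. As $W$ is also right-continuous, it is continuous on $[0,\infty)$.

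By (7), there is an $\varepsilon_0>0$ such that $P(\varepsilon,b)$ is invertible whenever $\varepsilon\le\varepsilon_0$ and $b\ge\delta$. For these values, (6) gives $\ker W(b)=\ker W(b+\varepsilon)$. So $\ker W(x)$ is constant on $[\delta,\infty)$ and, since $\delta$ is arbitrary, on $(0,\infty)$. A vector $v$ in this common kernel satisfies $F(\alpha)^{-1}v=0$ by (B), so $v=0$.

Thus $W(x)$ is invertible for $x>0$, and (6) becomes (A). Uniqueness holds because (B) determines a continuous function.

### Step 5. The local-time representation

We first recall the object that appears in (C). If $X^{(j)}$ has unbounded variation, then
$$
\ell_j(y,t)=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t\mathbf 1_{\{|X_s-y|<\varepsilon,\ J_s=j\}}\,ds\quad\text{in probability}.
$$
If $X^{(j)}$ has bounded variation and drift $d_j>0$, then
$$
\ell_j(y,t)=d_j^{-1}\,\#\{s\in[0,t):X_s=y,\ J_s=j\}.
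$$
These are the usual local times of the Lévy process $X^{(j)}$ ([2, Section V.1], [5]), added up over the sojourns of $J$ in $j$. We need only their basic properties, which are preserved by this addition.

1. Almost surely, for every $t$, the function $\ell_j(\cdot,t)$ is a density of the measure $\int_0^t\mathbf 1_{\{X_s\in\,\cdot\,,\,J_s=j\}}\,ds$.
2. The process $\ell_j(y,\cdot)$ is nondecreasing and vanishes up to the first visit of $X$ to $y$.
3. For a stopping time $T$, the increment $\ell_j(y,T+t)-\ell_j(y,T)$ is the local time of $(X_{T+\cdot}-X_T,J_{T+\cdot})$ at $(y-X_T,j)$. We use this only when $X_T=y$.

Let $0<y<a$. The first visit to $y$ occurs at $\tau_y^+$ a.s., by the absence of positive jumps, the strong Markov property and $\tau_0^+=0$. Properties 2 and 3 and the strong Markov property at $\tau_y^+$ give the following identity in $[0,\infty]$:
$$
\mathbb E_i\,\ell_j(y,\tau_a^+)=\big(e^{\Lambda y}\,\mathbf L(a-y)\big)_{ij}.
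$$
By property 1 and Tonelli's theorem, the left side is a density of the $(i,j)$ entry of $G_{\tau_a^+}$. Comparing with (4), we obtain
$$
e^{\Lambda y}\,\mathbf L(a-y)=e^{\Lambda a}\,W(a-y)\qquad\text{for almost every }y\in(0,a).
$$
The matrix $e^{\Lambda y}$ is nonnegative with positive diagonal, so $\mathbf L(a-y)$ is finite for these $y$, and we may cancel $e^{\Lambda y}$. Since $a$ is arbitrary,
$$
\mathbf L(x)=e^{\Lambda x}W(x)\qquad\text{for almost every }x>0 .
$$
The left side is nondecreasing and the right side is continuous, so they agree at every $x>0$. Letting $x\downarrow0$ gives the case $x=0$. This proves (C) and completes the proof of the theorem. ∎
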